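\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dk}[1]{d_{\mathrm K}(\mathscr{L}(#1),\mathcal{N}(0,1))}
\newcommand{\hKin}{\hat K^{\mathrm{in}}}
\newcommand{\hKout}{\hat K^{\mathrm{out}}}
\newcommand{\Kin}{K^{\mathrm{in}}}
\newcommand{\tK}{\tilde K}

\title{\large\bfseries A SHORT PROOF OF THE GENERAL BERRY--ESSEEN BOUND OF CHEN, R\"OLLIN AND XIA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
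We give a short, self-contained proof of the general Berry--Esseen bound of Chen, R\"ollin and Xia. After a small uniform variable is added to the statistic, the bound follows from one estimate on shifts of monotone functions and one use of the Cauchy--Schwarz inequality. The proof shows that one of the five error terms can be deleted, and it lowers the constants of the other four. We illustrate the gain for random measures and for local dependence.
\end{abstract}

\section{Introduction}

The method of Stein (1972) turns an identity for $\E\{Wf(W)\}$ into a bound on the distance between the law of $W$ and the normal law; see Chen, Goldstein and Shao (2011) for a systematic account. For the Kolmogorov distance this step is delicate, because the derivative of the solution to the Stein equation has a jump.

Chen, R\"ollin and Xia (2021, Theorem~2.1) carried out this step for any $W$ that satisfies a Stein identity with a random kernel. Their bound has five terms $r_1,\dots,r_5$, and all their normal approximation results for random measures and Stein couplings rest on it. To our knowledge, no simpler proof of it has appeared since.

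In Section~\ref{sec2} we prove a stronger inequality by a shorter argument. The term $r_4$ turns out to be unnecessary, and so is the part of the original proof that produces it. No result from the literature is assumed in the proof. In Section~\ref{sec3} we record what the deletion of $r_4$ gives for random measures and for local dependence.

\section{A General Theorem}\label{sec2}

Throughout, $W$ has mean $0$ and variance $1$, and random functions are jointly measurable. We call a random function $\hat K$ with $\E\int|\hat K(t)|dt<\infty$ a \emph{kernel} for $W$ if
\begin{equation}\label{id}
\E\{Wf(W)\}=\E\int f'(W+t)\hat K(t)dt
\end{equation}
for all Lipschitz functions $f$. Integrals without limits are over $\R$. A kernel may take both signs.

Chen and Shao (2004) derived a Kolmogorov bound from \eqref{id} under local dependence, using a concentration inequality. Following Rai\v c (2003) and Chen and R\"ollin (2010), Chen, R\"ollin and Xia (2021) instead bound the probabilities of intervals in terms of the unknown distance $d$ itself, smooth the test function on a scale proportional to $d$, and solve for $d$ at the end. This device is related to the induction of Bolthausen (1984), and we keep it.

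We apply the smoothing to $W$, however, by adding an independent uniform variable. Such randomization is classical; for a recent use within Stein's method, see Cai, Shao, Xiao and Zhang (2026, Section~5). It allows us to work with the ordinary solution $f$ of the Stein equation for a half-line, for which $wf(w)$ is increasing. That monotonicity is well known (Chen, Goldstein and Shao, 2011, Lemma~2.3), and Shao and Zhang (2019) used it to great effect for exchangeable pairs. Our observation is that, with these ingredients, a shift by $t$ changes $f'$ by $\mathrm{O}(|t|)$ both in mean \emph{and in mean square}, with absolute constants. The second fact disposes of the random fluctuation of the kernel in one line.

The error terms below are numbered as in Chen, R\"ollin and Xia (2021).

\begin{thm}\label{thm1}
Let $\hat K=\hKin+\hKout$ be a kernel for $W$, with $\hKin$ vanishing outside $[-1,1]$. Put $\Kin(t)=\E\hKin(t)$ and $\tK=\hKin-\Kin$. Then
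\begin{equation}\label{main}
\dk{W}\le 1.4r_1+3.4r_2+1.4r_3+4.4r_5,
\end{equation}
where
\begin{align*}
r_1&=\E\biggl|\int_{|t|\le1}\tK(t)dt\biggr|, &
r_2&=\int_{|t|\le1}|t\Kin(t)|dt,\\
r_3&=\E\int|\hKout(t)|dt, &
r_5&=\biggl(\E\int_{|t|\le1}|t|\tK(t)^2dt\biggr)^{1/2}.
\end{align*}
In particular, with $r_4=\E\int_{|t|\le1}\tK(t)^2dt$, the bound of Chen, R\"ollin and Xia holds:
\begin{equation}\label{crx}
\dk{W}\le 2r_1+11r_2+5r_3+10r_4+7r_5.
\end{equation}
\end{thm}

We need one lemma. Its first part is standard, and we include the proof for completeness. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and note that $\varphi\le0.4$.

\begin{lma}\label{lem1}
For each $x\in\R$ there is a Lipschitz function $f$ whose left derivative $f'$ satisfies, for all $v,w\in\R$,
\begin{equation}\label{stein}
f'(w)-wf(w)=\bone[w\le x]-\Phi(x),\qquad |f'(w)|\le1,\qquad |f'(w)-f'(v)|\le1.
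\end{equation}
Moreover, if $V$ has a density bounded by $M$, then $\delta_t=f'(V+t)-f'(V)$ satisfies
\begin{equation}\label{shift}
|\E\delta_t|\le M|t|,\qquad \E\delta_t^2\le 2M|t|\qquad\text{for all $t\in\R$.}
\end{equation}
\end{lma}

\begin{proof}
Let $m(w)=\Phi(w)/\varphi(w)=\int_0^\infty e^{ws-s^2/2}ds$. The first expression gives $m'(w)=1+wm(w)$, and the second shows that $m'$ is positive and increasing. Set $f(w)=(1-\Phi(x))m(w)$ for $w\le x$ and $f(w)=\Phi(x)m(-w)$ for $w\ge x$; the two formulas agree at $x$. Then
\[
H(w):=wf(w)+1-\Phi(x)=
\begin{cases}
(1-\Phi(x))\,m'(w)&\text{if $w\le x$,}\\
1-\Phi(x)\,m'(-w)&\text{if $w\ge x$,}
\end{cases}
\]
so $H$ is increasing with values in $[0,1]$. Differentiating $f$ gives
\[
f'=H-\bone_{(x,\infty)}.
\]
This is the equation in \eqref{stein}. It also shows that $f'$ takes its values in $[H(x)-1,H(x)]$, which gives the two inequalities in \eqref{stein}.

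For any non-decreasing $h:\R\to[0,1]$,
\[
\E|h(V+t)-h(V)|\le M\int|h(v+t)-h(v)|dv=M|t|\bigl(h(\infty)-h(-\infty)\bigr)\le M|t|.
\]
Taking $h=H$ and $h=\bone_{(x,\infty)}$, we see that $\delta_t=\operatorname{sgn}(t)(S-T)$, where $S$ and $T$ take values in $[0,1]$ and have means at most $M|t|$. Since $(S-T)^2\le S+T$, \eqref{shift} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $d=\dk{W}\le1$. We may assume that $d>0$ and that the right side of \eqref{main} is finite, so that all integrals below converge absolutely. Let $U$ be uniform on $[-d/2,d/2]$ and independent of everything else, and put $V=W+U$. The density of $V$ at $v$ is
\[
\frac{\prob[v-d/2<W\le v+d/2]}{d}\le\frac{2d+0.4d}{d}=2.4.
\]
Also, $\prob[V\le x-d/2]\le\prob[W\le x]\le\prob[V\le x+d/2]$ for all $x$, so
\begin{equation}\label{smooth}
d\le\dk{V}+0.2d.
\end{equation}

Fix $x$, take $f$ and $\delta_t$ from Lemma~\ref{lem1} with $M=2.4$, and let $g=f'-\E f'(V)$. Then $|g|\le1$, $\E g(V)=0$ and $g(V+t)=g(V)+\delta_t$. Applying \eqref{id} to the identity function gives $\E\int\hat K(t)dt=1$. Applying it to $f(\cdot+u)$ and averaging over $u$ gives $\E\{Wf(V)\}=\E\int f'(V+t)\hat K(t)dt$. Hence, by \eqref{stein},
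\begin{align*}
\Phi(x)-\prob[V\le x]
&=\E\{Uf(V)\}+\E\int g(V+t)\hat K(t)dt\\
&=\E\{Uf(V)\}+\E\biggl\{g(V)\int\tK(t)dt\biggr\}+\int(\E\delta_t)\Kin(t)dt\\
&\qquad+\E\int g(V+t)\hKout(t)dt+\E\int\delta_t\tK(t)dt.
\end{align*}
We bound the five terms in absolute value. The first equals $\E\{U(f(V)-f(W))\}$, so it is at most $\E U^2=d^2/12\le d/12$. By $|g|\le1$ and \eqref{shift}, the next three are at most $r_1$, $2.4r_2$ and $r_3$. By the Cauchy--Schwarz inequality and \eqref{shift}, the last is at most
\begin{equation}\label{cs}
\biggl(\int_{|t|\le1}\frac{\E\delta_t^2}{|t|}dt\biggr)^{1/2}r_5\le\sqrt{9.6}\,r_5\le3.1r_5.
\end{equation}
Taking the supremum over $x$ and using \eqref{smooth}, we obtain
\[
\Bigl(1-\frac15-\frac1{12}\Bigr)d\le r_1+2.4r_2+r_3+3.1r_5.
\]
The factor on the left is $43/60>1/1.4$, and \eqref{main} follows.
\end{proof}

\begin{re}
In the original proof, the jump of $f'$ enters the term containing $\tK$ through an event whose probability is bounded by $2d+0.4|t|+0.4\varepsilon$, where $\varepsilon$ is the smoothing width. This bound does not vanish at $t=0$. That is the source of $r_4$, and of the weighted Young inequality with tuned parameters that separates $r_4$ from $d$. The bound on $\E\delta_t^2$ in \eqref{shift} does vanish at $t=0$, so \eqref{cs} suffices.

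Lemma~\ref{lem1} also treats the smooth part and the jump of $f'$ alike. It thus replaces the pointwise increment bounds for the smoothed Stein equation, which the original proof takes from Chen and Shao (2004).
\end{re}

\begin{re}
The integrability in our definition of a kernel is implicit in Chen, R\"ollin and Xia (2021), and it costs no generality in \eqref{crx}. Their proof starts from \eqref{id} with $f(w)=w$, which requires $\int|\hat K(t)|dt<\infty$ almost surely. If $r_3$ and $r_4$ are finite, then $\E\int(|\hKout(t)|+|\tK(t)|)dt<\infty$. The non-random function $\Kin=\hat K-\hKout-\tK$ is then integrable, and so $\E\int|\hat K(t)|dt<\infty$.
\end{re}

\section{Applications}\label{sec3}

The applications share a common form, which we treat first. Let $(\Gamma,\Lambda)$ be a finite measure space, and let $(G_\alpha,\Delta_\alpha)$, $\alpha\in\Gamma$, be pairs of random variables with $\int_\Gamma\E|G_\alpha\Delta_\alpha|\Lambda(d\alpha)<\infty$. Suppose that, for all Lipschitz $f$,
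\begin{equation}\label{coup}
\E\{Wf(W)\}=\int_\Gamma\E\bigl\{G_\alpha\bigl(f(W+\Delta_\alpha)-f(W)\bigr)\bigr\}\Lambda(d\alpha).
\end{equation}
This is a Stein coupling in the sense of Chen and R\"ollin (2010), with the random index written out.

\begin{cor}\label{cor1}
Assume \eqref{coup}. Let $D\subset\Gamma\times\Gamma$ be a symmetric measurable set such that $(G_\alpha,\Delta_\alpha)$ and $(G_\beta,\Delta_\beta)$ are independent whenever $(\alpha,\beta)\notin D$. Then
\[
\dk{W}\le4.6s_1+1.7s_2,
\]
where
\begin{align*}
s_1&=\biggl(\int_D\E\bigl\{G_\alpha^2\Delta_\alpha^2\bone[|\Delta_\alpha|\le1]\bigr\}\Lambda(d\alpha)\Lambda(d\beta)\biggr)^{1/2},\\
s_2&=\int_\Gamma\E\bigl\{|G_\alpha|(|\Delta_\alpha|\wedge\Delta_\alpha^2)\bigr\}\Lambda(d\alpha).
\end{align*}
\end{cor}

\begin{proof}
Let $I_y(t)=\bone[0<t<y]-\bone[y<t\le0]$. By \eqref{coup}, $\hat K(t)=\int_\Gamma G_\alpha I_{\Delta_\alpha}(t)\Lambda(d\alpha)$ is a kernel for $W$. Let $\hKin$ and $\hKout$ be the parts of this integral on which $|\Delta_\alpha|\le1$ and $|\Delta_\alpha|>1$, respectively. Since $\int|I_y(t)|dt=|y|$ and $\int|tI_y(t)|dt=y^2/2$, we have $2r_2+r_3\le s_2$.

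Let $\xi_\alpha$ be a function of $(G_\alpha,\Delta_\alpha)$ with $\int_\Gamma\E|\xi_\alpha|\Lambda(d\alpha)<\infty$. The covariance of $\xi_\alpha$ and $\xi_\beta$ vanishes off $D$ and is at most $(\E\xi_\alpha^2+\E\xi_\beta^2)/2$ on $D$. By the symmetry of $D$,
\[
\Var\int_\Gamma\xi_\alpha\Lambda(d\alpha)\le\int_D\E\xi_\alpha^2\,\Lambda(d\alpha)\Lambda(d\beta).
\]
Taking $\xi_\alpha=G_\alpha\Delta_\alpha\bone[|\Delta_\alpha|\le1]$ gives $r_1\le s_1$. Taking $\xi_\alpha=G_\alpha I_{\Delta_\alpha}(t)\bone[|\Delta_\alpha|\le1]$ and integrating against $|t|dt$ gives $r_5^2\le s_1^2/2$. As $1.4+4.4/\sqrt2<4.6$, the claim follows from Theorem~\ref{thm1}.
\end{proof}

\begin{ex}
Let $W=\sum_{i=1}^nX_i$ with independent centered summands. Then \eqref{coup} holds with counting measure and $G_i=\Delta_i=-X_i$, and $D$ can be the diagonal. Hence
\[
\dk{W}\le4.6\biggl(\sum_{i=1}^n\E\{X_i^4\bone[|X_i|\le1]\}\biggr)^{1/2}+1.7\sum_{i=1}^n\E|X_i|^3.
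\]
For normalized sums of an i.i.d.\ sequence with finite fourth moment, this has the optimal order $n^{-1/2}$.
\end{ex}

\subsection{Random measures}

Let $\Xi$ be a random measure on a locally compact separable metric space $\Gamma$, with mean measure $\Lambda$ and total mass $|\Xi|$. Assume that $B^2=\Var|\Xi|\in(0,\infty)$. Suppose that $\Xi$ and its Palm versions $\Xi_\alpha$ are defined on one probability space, and put $Y_\alpha=|\Xi_\alpha|-|\Xi|$ and $W=(|\Xi|-\E|\Xi|)/B$.

\begin{cor}
If $Y_\alpha$ and $Y_\beta$ are independent for all $(\alpha,\beta)$ outside a symmetric measurable set $D$, then
\begin{align*}
\dk{W}&\le\frac{4.6}{B^2}\biggl(\int_D\E\{Y_\alpha^2\bone[|Y_\alpha|\le B]\}\Lambda(d\alpha)\Lambda(d\beta)\biggr)^{1/2}\\
&\quad+\frac{1.7}{B^3}\int_\Gamma\E Y_\alpha^2\,\Lambda(d\alpha).
\end{align*}
\end{cor}

\begin{proof}
By the definition of Palm versions, $\E\{|\Xi|f(W)\}=\int_\Gamma\E f(W+Y_\alpha/B)\Lambda(d\alpha)$. Thus \eqref{coup} holds with $G_\alpha=1/B$ and $\Delta_\alpha=Y_\alpha/B$. Since $\int_\Gamma\E|Y_\alpha|\Lambda(d\alpha)\le2\E|\Xi|^2<\infty$, Corollary~\ref{cor1} applies.
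\end{proof}

Corollary~3.2 of Chen, R\"ollin and Xia (2021) has these two terms with constants $7$ and $5.5$, and a third term that comes from $r_4$.

\subsection{Local dependence}

Let $W=\sum_{i=1}^nX_i$ with centered summands. Suppose there are sets $A_i\subset B_i\subset\{1,\dots,n\}$ such that $X_i$ is independent of $(X_j)_{j\notin A_i}$, and $(X_j)_{j\in A_i}$ is independent of $(X_j)_{j\notin B_i}$. Put $Y_i=\sum_{j\in A_i}X_j$ and $\lambda=\max_i|\{j:A_j\cap B_i\ne\emptyset\}|$.

\begin{cor}
If $\E|X_i|^\rho\vee\E|Y_i|^\rho\le\theta^\rho$ for some $\theta>0$, some $2<\rho\le4$ and all $i$, then
\[
\dk{W}\le1.7\,n\theta^{3\wedge\rho}+4.6\,\theta^{\rho/2}\sqrt{\lambda n}.
\]
\end{cor}

\begin{proof}
As $\E\{X_if(W-Y_i)\}=0$, \eqref{coup} holds with counting measure, $G_i=-X_i$ and $\Delta_i=-Y_i$. The pair $(X_i,Y_i)$ is a function of $(X_j)_{j\in A_i}$, because $i\notin A_i$ forces $X_i=0$ almost surely. We may therefore take
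\[
D=\{(i,j):A_j\cap B_i\ne\emptyset\text{ and }A_i\cap B_j\ne\emptyset\}
\]
in Corollary~\ref{cor1}. By H\"older's inequality,
\[
s_1^2\le\lambda\sum_{i=1}^n\E\{X_i^2|Y_i|^{\rho-2}\}\le\lambda n\theta^\rho,
\qquad
s_2\le\sum_{i=1}^n\E\{|X_i||Y_i|^{(3\wedge\rho)-1}\}\le n\theta^{3\wedge\rho}.\qedhere
\]
\end{proof}

Theorem~5.2 of Chen, R\"ollin and Xia (2021) has $16+67\lambda$ in place of $1.7$ and $28$ in place of $4.6$. Related two-term bounds, under fourth moments and a more flexible dependence condition, were obtained by Cai, Shao and Zhang (2026) by means of concentration inequalities.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{0.6ex}

E. Bolthausen (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66}, 379--386.

Z.-J. Cai, Q.-M. Shao, H. Xiao and Z.-S. Zhang (2026). Berry--Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment. arXiv:2610.33342.

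Z.-J. Cai, Q.-M. Shao and Z.-S. Zhang (2026). Refined Berry--Esseen bounds under local dependence. arXiv:2602.02217.

L. H. Y. Chen, L. Goldstein and Q.-M. Shao (2011). \emph{Normal Approximation by Stein's Method}. Springer.

L. H. Y. Chen and A. R\"ollin (2010). Stein couplings for normal approximation. arXiv:1003.6039.

L. H. Y. Chen, A. R\"ollin and A. Xia (2021). Palm theory, random measures and Stein couplings. \emph{Ann. Appl. Probab.} \textbf{31}, 2881--2923. Results are numbered as in arXiv:2004.05026.

L. H. Y. Chen and Q.-M. Shao (2004). Normal approximation under local dependence. \emph{Ann. Probab.} \textbf{32}, 1985--2028.

M. Rai\v c (2003). Normal approximation by Stein's method. In \emph{Proceedings of the Seventh Young Statisticians Meeting}, 71--97.

Q.-M. Shao and Z.-S. Zhang (2019). Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} \textbf{47}, 61--108.

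C. Stein (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} \textbf{2}, 583--602.

\endgroup
\end{document}
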